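\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tef}{transcendental entire function}
\newcommand{\nhd}{neighbourhood}
\newcommand{\sw}{spider's web}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Components with bounded orbits]{Components with bounded orbits in the complement of the fast escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osborne proved that, if the level $A_R(f)$ of the fast escaping set of a \tef\ $f$ is a \sw, then every component of $A(f)^c$ with bounded orbit is a quasiconformal copy of a component of a polynomial filled Julia set. We ask whether any hypothesis on $f$ is needed. We characterise the invariant compact sets near which $f$ can be straightened to a polynomial. It follows that Osborne's conclusion holds for every $f$ if the component is not wandering, and for all components with bounded orbit if $A(f)$, or just the escaping set, is a \sw. We then show that the unconditional statement is false: there is an entire function without critical points for which uncountably many wandering components with bounded orbits are not such copies. In particular, they are not singletons.
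\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f$ be a \tef, with iterates $f^n$, Fatou set $F(f)$ and Julia set $J(f)$. We write $I(f)$ for the set of points whose orbits tend to infinity, and $K(f)$ for the set of points whose orbits are bounded. For a polynomial $g$, the set $K(g)$ is the filled Julia set.

Let $M(r,f)$ be the maximum modulus of $f$, let $M^n(r,f)$ be its $n$th iterate in the variable $r$, and take $R>0$ with $M(r,f)>r$ for all $r\ge R$. The \textit{fast escaping set} $A(f)$ of Bergweiler and Hinkkanen \cite{BH} is given by
\[
A_R(f)=\{z: |f^n(z)|\ge M^n(R,f) \text{ for } n\in\N\},\qquad A(f)=\bigcup_{n\ge0}f^{-n}(A_R(f)).
\]
Following Rippon and Stallard \cite{RS}, a connected set is a \textit{\sw} if it contains the boundaries of an increasing sequence of bounded, simply connected domains that exhaust the plane.

A set $K$ has \textit{bounded orbit} if $\bigcup_{n\ge0}f^n(K)$ is bounded, and is \textit{wandering} if the sets $f^n(K)$ are all different. Since $K(f)\subset A(f)^c$, a component of $A(f)^c$ with bounded orbit is a compact component of $K(f)$.

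The main result of Osborne's paper \cite[Theorem 1.4]{O1} states that, if $A_R(f)$ is a \sw, then such a component is quasiconformally homeomorphic to a component of the filled Julia set of a polynomial. By the solution of the Branner--Hubbard conjecture \cite{KvS,QY}, it is therefore a singleton if it is wandering \cite[Theorem 1.5]{O1}. In \cite{O2}, Osborne extended these results to \textit{strongly polynomial-like} functions, which have polynomial-like restrictions \cite{DH} to arbitrarily large domains, and he raised the question of a Branner--Hubbard theorem for \tef s in general. As far as we know, this is the widest class treated so far. It omits, for example, the function $\cosh z$, which is bounded on a line, and for which $A(f)$ is a \sw\ by a theorem of Rempe \cite{Re}.

One consequence of Osborne's results, the absence of wandering Fatou components with bounded orbit, has recently been proved for all entire functions \cite{DPU,PRW,Ye}. This suggests asking whether the results themselves need any hypothesis on $f$. We answer that question here.

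Section \ref{prelim} collects the tools that we use. In Section \ref{bounded}, we prove the following criterion. A compact set is called \textit{full} if its complement is connected.

\begin{theorem}\label{criterion}
Let $f$ be a \tef, and let $Y$ be a non-empty full compact set with $f(Y)\subset Y$. Then the following are equivalent.
\begin{enumerate}[(a)]
\item There is a \nhd\ $\Omega$ of $Y$ such that every continuum which meets $Y$, and whose orbit lies in $\Omega$, is contained in $Y$.
\item There are a polynomial $g$ of degree at least $2$ and a quasiconformal map $\phi:\C\to\C$ such that $\phi\circ f=g\circ\phi$ near $Y$, and $\phi$ maps each component of $Y$ onto a component of $K(g)$.
\end{enumerate}
\end{theorem}

A related criterion, for an invariant continuum of a polynomial, is given in \cite{BOPT}.

We say that $f$ has \textit{large isolating domains} if every disc lies in a bounded, simply connected domain $G$ such that no point of $\partial G$ has its whole orbit in $\overline G$. Every strongly polynomial-like function has this property. So does every $f$ for which $K(f)^c$ contains a \sw, and hence every $f$ for which $A_R(f)$, $A(f)$ or $I(f)$ is a \sw.

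\begin{theorem}\label{poly}
Let $f$ be a \tef, and let $K$ be a component of $A(f)^c$, or of $K(f)$, with bounded orbit. Suppose either that $f$ has large isolating domains, or that $K$ is not wandering. Then:
\begin{enumerate}[(a)]
\item a quasiconformal map of the plane conjugates $f$, near the closure of the orbit of $K$, to a polynomial $g$ of degree at least $2$, and maps each $f^n(K)$ onto a component of $K(g)$;
\item $K$ is a singleton if and only if none of the sets $f^n(K)$ is both periodic and contains a critical point;
\item each component of $\intr K$ is an eventually periodic Fatou component, and is a Jordan domain unless it is eventually mapped to a Siegel disc.
\end{enumerate}
Moreover, if $f$ has large isolating domains, then only countably many components of $K(f)$ are not singletons, and each of these is eventually mapped into a periodic component containing a critical point.
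\end{theorem}

This leaves the case of a wandering component of an arbitrary function. In Sections \ref{perturb} and \ref{wander}, we show that there the conclusion can fail.

\begin{theorem}\label{example}
There is a \tef\ $f$ without critical points such that $A(f)^c$ has uncountably many components $K$ with the following properties:
\begin{enumerate}[(a)]
\item $K$ has bounded orbit, and the sets $f^n(K)$, $n\ge0$, are distinct components of $A(f)^c$;
\item $K$ is a continuum that is not locally connected, and so is not a singleton;
\item no quasiconformal map of the plane takes $K$ onto a component of the filled Julia set of a polynomial of degree at least $2$.
\end{enumerate}
\end{theorem}

These continua are also components of $K(f)$ and of $I(f)^c$. Thus Theorems 1.4, 1.5(a)(i) and 1.5(b) of \cite{O1}, and the statement on wandering components in \cite[Theorem 1.4]{O2}, all become false if the hypothesis on $f$ is dropped.

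The construction draws on several earlier ideas. Infinitely many satellite bifurcations produce wandering continua in the quadratic examples of Douady and S{\o}rensen \cite{So}, although there the continua lie inside a connected Julia set. Shaping invariant sets by repeatedly perturbing rotations is the method of Anosov and Katok, used for holomorphic maps by P\'erez-Marco \cite{PM}, Biswas \cite{Bi} and Ch\'eritat \cite{Ch}. The use of approximation theory to isolate a continuum by sets with prescribed behaviour follows Eremenko and Lyubich \cite{EL} and Mart\'i-Pete, Rempe and Waterman \cite{MRW}, whose wandering sets have unbounded orbits.

\section{Preliminary material}\label{prelim}

We put $D_r=\{z:|z|<r\}$ and $\D=D_1$. For a compact set $S$, the smallest full compact set containing $S$ is denoted by $\widetilde S$. Local diffeomorphisms always preserve orientation.

We first recall two results on polynomials.

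\begin{lemma}[\cite{KvS,QY} and \cite{RY}]\label{polyfacts}
Let $g$ be a polynomial of degree at least $2$.
\begin{enumerate}[(a)]
\item A component of $K(g)$ is a singleton exactly when no periodic component containing a critical point occurs in its orbit.
\item A bounded Fatou component of $g$ that is not eventually mapped to a Siegel disc is a Jordan domain.
\end{enumerate}
\end{lemma}

Next, we need Runge's theorem for locally univalent functions. The following is a special case of a theorem of Forstneri\v c \cite[Theorem 2.1]{Fo}.

\begin{lemma}\label{runge}
Let $h$ be holomorphic and without critical points near a full compact set $Y$, and let $Z\subset Y$ be finite. Then $h$ is the uniform limit, on a \nhd\ of $Y$, of entire functions without critical points that have the same values and first derivatives as $h$ on $Z$.
\end{lemma}

Let $\cL$ be the class of \tef s without critical points. By a \textit{Siegel cycle} we mean a periodic cycle with multiplier $\lambda=e^{2\pi i\alpha}$, where $\alpha$ is an irrational of bounded type. By Siegel's theorem, each of its points is the centre of a Siegel disc. Graczyk and \'Swi\c atek \cite{GS} proved that such a disc has a critical point on its boundary whenever it is compactly contained in the domain of holomorphy. Applied to an iterate of $f$, this gives the following.

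\begin{lemma}\label{unbounded}
If $f\in\cL$, then every Siegel disc of a Siegel cycle of $f$ is unbounded.
\end{lemma}

A \textit{chart} of the cycle is a conformal map $\psi$ of $\D$ onto one of these discs that sends $0$ to the centre. If the period is $q$, then $f^q(\psi(z))=\psi(\lambda z)$, and $f\circ\psi$ is again a chart.

The remaining facts are standard, and we include their short proofs.

\begin{lemma}\label{radial}
There is an absolute constant $c_0$ with the following property. If $\psi$ is univalent in $\D$, $z_0\in\D$ and $d=\dist(\psi(z_0),\partial\psi(\D))$, then there exists $\xi\in\partial\D$ such that $|\psi(s\xi)-\psi(z_0)|\le c_0d$ for $|z_0|\le s<1$.
\end{lemma}

\begin{proof}
By Koebe's theorem, we may assume that $z_0\in[1/2,1)$, and we have $|\psi(z_0e^{i\theta})-\psi(z_0)|\le c_1d$ for $|\theta|\le1-z_0$, with $c_1$ absolute. The radial segments from these points $z_0e^{i\theta}$ to $\partial\D$ form a family of extremal length at most $1$. If all their images leave the disc of radius $c_0d$ about $\psi(z_0)$, then this extremal length is at least $(2\pi)^{-1}\log(c_0/c_1)$. This is impossible for large $c_0$.
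\end{proof}

\begin{lemma}\label{surgery}
Let $\Omega$ be a bounded open set and $h:\Omega\to\C$ a local diffeomorphism. Suppose that $h$ is holomorphic near every point whose orbit stays in $\Omega$, and that every iterate of $h$ has dilatation at most $\mathcal K$ wherever it is defined. Then there is a $\mathcal K$-quasiconformal map $\phi:\C\to\C$, fixing $0$ and $1$, such that $\phi\circ h\circ\phi^{-1}$ is holomorphic in $\phi(\Omega)$.
\end{lemma}

\begin{proof}
At a point whose orbit first leaves $\Omega$ at time $j\ge1$, let $\mu$ be the Beltrami coefficient of $h^j$. Put $\mu=0$ at all other points. Then $h^*\mu=\mu$ in $\Omega$, and we take $\phi$ to be the normalised solution of the Beltrami equation for $\mu$.
\end{proof}

Note that $\phi$ tends locally uniformly to the identity as $\mathcal K\to1$.

Finally, we shall often \textit{prescribe a map along an arc}. Let $h$ be a local diffeomorphism near the initial point of a smooth arc $\tau$, and let $\eta$ be a smooth arc with $\eta(u)=h(\tau(u))$ for small $u$. We interpolate, by a cut-off function of $u$, between $h$ and the map
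\[
\tau(u)+iy\tau'(u)\mapsto\eta(u)+iy\eta'(u).
\]
This gives a local diffeomorphism near $\tau$ that sends $\tau(u)$ to $\eta(u)$ and equals $h$ near the initial point. At points of $\tau$, its dilatation does not exceed the maximal dilatation of $h$.

\section{Straightening components with bounded orbits}\label{bounded}

In this section, we prove Theorems \ref{criterion} and \ref{poly}. We first find a restriction of $f$ that is polynomial-like, except that its domain and range may be disconnected; compare the box mappings of \cite{KvS}. We then adapt the surgery of Douady and Hubbard \cite{DH}.

\begin{proof}[Proof of Theorem \ref{criterion}]
If (b) holds, then (a) holds for any bounded \nhd\ $\Omega$ on which $\phi\circ f=g\circ\phi$, since $\phi$ maps a continuum whose orbit lies in $\Omega$ into a single component of $K(g)$.

Now assume (a). By Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ra}, there is a polynomial $P$ with $|P|<1$ on $Y$ and $\{|P|\le2\}\subset\Omega$. Let $Y_m$ be the union of those components of
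\[
\{z:|P(f^j(z))|\le2\text{ for }0\le j\le m\}
\]
that meet $Y$. The sets $Y_m$ are compact and decreasing. A point common to all of them lies in a continuum which meets $Y$ and whose orbit lies in $\Omega$, so $\bigcap_mY_m=Y$. Fix $m\ge1$ such that $|P|<1$ on $Y_m$, and put
\[
u(z)=\max_{0\le j\le m}2^{-j/m}|P(f^j(z))|.
\]
Let $V^*$ be the union of the components of $\{u<1\}$ that meet $Y$. There are finitely many of these, they are simply connected by the maximum principle, and $Y\subset V^*\subset\overline{V^*}\subset Y_m$. If $z\in\partial V^*$, then $u(z)=1$ and the maximum is attained at some $j\ge1$, so $u(f(z))\ge2^{1/m}>1$. Hence $Z=\overline{V^*}\cap f^{-1}(\overline{V^*})$ is a compact subset of $V^*$.

Choose $V$ with $Z\subset V\Subset V^*$, consisting of one smooth Jordan domain in each component of $V^*$, such that no critical point in $Z$ is mapped to $\partial V$. Then $U=V\cap f^{-1}(V)$ satisfies $Y\subset U\Subset V$. Its components $U_1,\dots,U_t$ are smooth Jordan domains with disjoint closures, and $f$ maps $U_i$ properly, with degree $d_i$ say, onto a component $V_i$ of $V$.

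Take disjoint smooth Jordan domains $U_i^+$ with $U_i\Subset U_i^+\Subset V$, points $a_i\in U_i$, and a point $a_0\in V$ outside every $\overline{U_i^+}$. Let $H$ be the polynomial of degree less than $\sum d_i$ with $H(z)=f(a_i)+O((z-a_i)^{d_i})$ for $1\le i\le t$, and put
\[
Q(z)=H(z)+c\,(z-a_0)\prod_{i=1}^t(z-a_i)^{d_i}.
\]
For large $c$, the polynomial $Q$ maps $\C\setminus V$ into itself, and all orbits there tend to infinity. Also, $Q^{-1}(\overline V)$ consists of finitely many disjoint smooth closed discs close to the points $a_0,\dots,a_t$. For $i\ge1$, let $\overline{W_i}\subset U_i$ be the one that contains $a_i$. Then $Q:W_i\to V_i$ has degree $d_i$.

The coverings $f:\partial U_i\to\partial V_i$ and $Q:\partial W_i\to\partial V_i$ have the same degree. So there is a diffeomorphism $\chi:\C\setminus U\to\C\setminus\bigcup W_i$, equal to the identity outside $\bigcup U_i^+$, with $Q\circ\chi=f$ on $\partial U$. Any two orientation-preserving smooth embeddings of finitely many disjoint closed discs in an open annulus differ by a compactly supported diffeomorphism. We may therefore arrange that $\chi^{-1}$ is conformal on all the remaining components of $Q^{-1}(V)$.

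Define a quasiregular map $F$ by $F=f$ on $U$ and $F=Q\circ\chi$ elsewhere. If $F$ is not holomorphic near $z$, then $z\in V$ and $F(z)\notin V$, so each orbit contains at most one such point. Thus the iterates of $F$ have uniformly bounded dilatation. By the usual surgery principle \cite[Chapter 5]{BF}, there is a quasiconformal map $\phi$ such that $g=\phi\circ F\circ\phi^{-1}$ is a polynomial. Its degree is $1+\sum d_i\ge2$.

Finally, let $C$ be a component of $\phi^{-1}(K(g))$ that meets $Y$. Points of $\partial U$ escape under $F$, so each continuum $F^n(C)$ meets $Y$ but not $\partial U$, and hence lies in $U\subset\Omega$. By (a), we have $C\subset Y$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Suppose first that $f$ has large isolating domains, and let $G$ be one that contains the orbit of $K$. Then
\[
Y_G=\{z:f^n(z)\in\overline G\text{ for }n\ge0\}
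\]
is a compact subset of $G$ with $f(Y_G)\subset Y_G$. It is full, because $\widetilde{Y_G}\subset G$ and $f(\widetilde{Y_G})\subset\widetilde{Y_G}$. So Theorem \ref{criterion} applies with $\Omega=G$. Since $K$ is a component of $Y_G$, and $g$ maps components of $K(g)$ onto components, part (a) follows.

Suppose instead that $K$ is not wandering. Take a disc $G$ that contains the closure of the orbit of $K$, and define the full compact set $Y_G$ by the same formula. If $Z\subset G$ is open and closed in $Y_G$, then so is $f(Z)$, as $f$ is an open map. The component $K$ is a decreasing intersection of such sets, so $f(K)$ is a component of $Y_G$, and by induction so is each $f^n(K)$. The union of these finitely many components satisfies condition (a) of Theorem \ref{criterion} with $\Omega=G$, and part (a) follows again.

Since $K$ is a component of $K(f)$, we have $\partial K\subset J(f)$ and $\intr K\subset F(f)$. Parts (b) and (c) now follow from (a), Lemma \ref{polyfacts} and Sullivan's no wandering domains theorem.

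For the last statement, we argue as in \cite{O2}. The set $K(f)$ is a countable union of sets $Y_G$, with $G$ isolating. By the countable sum theorem for zero-dimensional sets \cite[Chapter II]{HW}, a component of $K(f)$ that is not a singleton contains a non-degenerate component of some $Y_G$. By Theorem \ref{criterion} and Lemma \ref{polyfacts}(a), the latter is eventually mapped onto a periodic continuum containing a critical point. The result follows, since the critical points have only countably many iterated preimages.
\end{proof}

\section{Perturbation of Siegel cycles}\label{perturb}

In this section, we give the inductive step in the proof of Theorem \ref{example}. We replace a Siegel cycle by one of much higher period, and enclose some of the new periodic points by long thin curves that will lie in $A(f)$. These curves have to be left open at one end, since the final function cannot have large isolating domains.

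Fix $r_0>2$. For $\rho>0$, put
\[
\A(\rho)=\{z:2\rho\le|z|\le3\rho\},\qquad B(\rho)=\{z:|z-5\rho|<1\}.
\]

\begin{definition*}
Let $f\in\cL$, let $\rho>\max\{r_0,10\}$, and let $E$ be a smooth closed Jordan domain with $\overline D_\rho\subset E\subset D_{3\rho}$. A point $z$ is \emph{trapped} if, for some $m\ge1$, we have $f^m(z)\in B(\rho)$ and $f^j(z)\in\intr E$ for $0<j<m$. We call $(f,\rho,E)$ a \emph{configuration} if every point of $E\setminus D_{2\rho}$ is trapped.

A \emph{marking of order $n$}, with \emph{centre} $\psi(0)$, is a pair $(\psi,\sigma)$, where $\psi$ is a chart of a Siegel cycle of $f$ and $0<\sigma<1$, such that:
\begin{enumerate}
\item[(M1)] $|\psi(0)|<1$ and $|\psi(\sigma)|>2$;
\item[(M2)] the orbit of $L=\psi(\overline D_\sigma)$ lies in $D_{r_0}$;
\item[(M3)] $f^j(\psi([0,1)))\subset D_{r_0}$ for $0\le j<n$.
\end{enumerate}
\end{definition*}

We call a set $S$ \textit{$n$-flat} if there is a positive $\delta<2^{-n}$ such that, for each $z\in S$, the points of $S$ within distance $\delta$ of $z$ all lie within distance $2^{-n}\delta$ of one line through $z$. Every sufficiently thin \nhd\ of a compact analytic arc is $n$-flat.

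\begin{proposition}\label{step}
Let $(f,\rho,E)$ be a configuration, and let $\mathcal M$ be a non-empty finite set of markings of order $n$ belonging to one Siegel cycle. Let $P\subset E\setminus\overline D_{2\rho}$ be finite, let $k_*\in\N$ and let $\eps>0$.

Then there exist a configuration $(g,\rho',E')$, a finite set $P'\subset E'\setminus\overline D_{2\rho'}$, points $p_0,\dots,p_\ell\in D_{r_0}$ of a Siegel cycle of $g$ with $g(p_k)=p_{k-1}$, and closed Jordan domains $O_0,\dots,O_\ell$, with the following properties. Here `trapped' refers to the new configuration.
\begin{enumerate}[(a)]
\item We have $\rho'>\max\{\rho^2,M(3\rho,f)+1\}$, $|g-f|<\eps$ on $E$, and $g(\overline{B(\rho)})\subset B(\rho')$.
\item Each point of $P$ is joined to a point of $P'$ by a trapped path in $E'\setminus D_\rho$.
\item We have $p_j\in O_k$ if and only if $j=k$. Some loop in $O_k$ winds round $p_k$ and consists of a trapped arc $\Gamma_k\subset E'$, with endpoints in $P'$, together with a path outside $\overline D_{2\rho'}$.
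\item For $k\ge1$, we have $g(O_k\cap\A(\rho))\subset\intr\A(\rho')$. Near $O_{k-1}\cap\overline D_{2\rho}$ there is a branch of $g^{-1}$, with values in $D_{2\rho}$, that sends $p_{k-1}$ to $p_k$.
\item To each $(\psi,\sigma)\in\mathcal M$ are assigned two indices $k>k_*$, no index being used twice, and for each of these:
\begin{enumerate}[(i)]
\item $|p_k-\psi(0)|<\eps$, and $p_k$ is the centre of a marking of order $n+1$ for $g$;
\item there is a bounded, open, $n$-flat set $U$, with $g^j(\overline U)\subset D_{r_0}$ for $0\le j<n$, that contains
\[
\{z\in O_k:|g^j(z)|\le2\rho\text{ for }0\le j<k,\ |g^k(z)|\le2\rho'\};
\]
\item every path from $p_k$ to $\partial D_2$ that avoids $\Gamma_k$ crosses the annulus $\{1<|z|<3/2\}$ at least $n$ times.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
We build a smooth model with small dilatation, make it holomorphic by Lemma \ref{surgery}, and then apply Lemma \ref{runge}. Fix $\rho'$ as in (a). Until Step 5, `trapped' refers to $E$ and $B(\rho)$.

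\medskip\noindent\textit{Step 1: preliminary choices.}
Let the given cycle have period $q$ and multiplier $\lambda$. For $0<s<1$, let $\Delta(s)$ be the union of the $q$ images of $\overline D_s$ under its charts. Then $f$ maps $\Delta(s)$ homeomorphically onto itself.

The trapped points form an open set. So we can choose $\rho_*\in(\rho,2\rho)$ and a smooth Jordan domain $G\supset E$ such that $\overline G\subset D_{3\rho}$ and $\overline G\setminus D_{\rho_*}$ is trapped. By Lemma \ref{unbounded}, there is a least $s_1$ for which $\Delta(s_1)$ meets $\partial G$, at a point $b$ say. By (M2), $s_1>\sigma$ for every marking in $\mathcal M$. Enlarging $G$ slightly, while keeping $b$ on its boundary, we may assume that $\Delta(s_1)\setminus\{b\}\subset G$. No point of $\Delta(s_1)$ is trapped, so $\Delta(s_1)\subset D_{\rho_*}$.

Let $\chi$ be the chart with $\chi(s_1)=b$. The curve $\chi([0,1))$ is normal to $\partial G$ at $b$, so we can choose $s_1<s_2<s_3<1$ with $\chi((s_1,s_3])\subset D_{\rho_*}\setminus\overline G$. Since $\lambda$ is not a root of unity, compactness gives $T\in\N$ such that:
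\begin{enumerate}
\item[(T1)] every point of $\chi(\{s_2\le|z|\le s_3\})$ lies outside $\overline G$ after at most $T$ steps;
\item[(T2)] every point of $\overline G\setminus D_{\rho_*}$ is trapped, and reaches $B(\rho)$ in at most $T$ steps.
\end{enumerate}

Let $\chi_k$ be the chart with $f^k\circ\chi_k=\chi$. Every chart is the limit of a subsequence of $(\chi_k)$. In particular, $\chi_{k_1}(s_2)\notin\overline G$ for some $k_1\ge1$.

For each marking $(\psi,\sigma)\in\mathcal M$, choose a bounded, open, $n$-flat \nhd\ $U$ of $\psi([0,s_2])$, so thin that $f^j(\overline U)\subset D_{r_0}$ for $0\le j<n$ and
\begin{equation}\label{far}
|z|>2\quad\text{for }z\in\overline U\cap\partial L.
\end{equation}
Assign to the marking two unused indices $k>\max\{k_*,k_1\}$ for which $\chi_k(0)=\psi(0)$ and $\chi_k([0,s_2])\subset U$. Let $\ell$ be the largest assigned index.

For each assigned $k$, we have $|\chi_k(0)|<1$ and $|\chi_k(\sigma)|>2$. So we can fix $\delta>0$, less than every $\sigma$, such that for each assigned $k$ we have $|\chi_k(\delta)|<1$ and $|\chi_k(\delta)-\psi(0)|<\eps$, and
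\begin{equation}\label{visits}
|\chi_k(j\delta)|>3/2\ \text{ and }\ \chi_k([0,j\delta])\subset D_2\quad\text{for at least $n$ integers }j.
\end{equation}

The point $b$ is not periodic. Hence there is a small open disc $W$ about $b$ such that $\overline W\subset D_{\rho_*}\setminus E$, the arcs $\chi_k([0,s_1])$ lie in $G\setminus\overline W$ for $1\le k\le\ell$, and:
\begin{enumerate}
\item[(T3)] the first $\ell$ images of $\overline W$ lie in $G$.
\end{enumerate}
Fix $s'<s_1$, greater than every $\sigma$ and not a multiple of $\delta$, with $\chi([s',s_1])\subset W$.

Put $B^+=\{|z-5\rho|\le\rho\}$. By a \textit{spoke} we mean a smooth arc that leaves $\partial G$ transversally, runs in $D_{7\rho}\setminus(\overline G\cup B^+)$ to $\partial D_{7\rho}$, and then runs radially to modulus $\frac52\rho'$. Finitely many disjoint spokes do not prevent us from drawing another, disjoint from them, from any other point of $\partial G$. Fix a spoke $\beta_0$ that begins with $\chi([s_1,s_3])$.

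\medskip\noindent\textit{Step 2: a cycle of higher period.}
Let $\zeta$ be a primitive $N$th root of unity near $\lambda$. The choices of Step 1 are now fixed. We shall let $\zeta\to\lambda$, so that $N\to\infty$, and we make each later approximation as accurate as we wish, given the choices that precede it. The word `close' refers to an error that tends to $0$ in this process. Put
\[
\Sigma=\{z:|z|\le s_1,\ |\arg z|\le\pi/N\},\qquad\Sigma'=\{z\in\Sigma:|z|>s'\}.
\]
For large $N$, we have $\chi(\Sigma')\subset W$.

Draw a zigzag arc in $\intr\Sigma$, starting at a point $z_0$ with $|z_0|=\delta$. Along it $\arg z$ increases, while $|z|$ moves from $\delta$ to $2\delta$ and back, then to $3\delta$ and back, and so on. It stops just after first entering $\Sigma'$. Let $J\Subset\intr\Sigma$ be a thin Jordan \nhd\ of the zigzag, whose boundary is analytic and meets $\partial D_{s'}$ exactly twice, transversally. Let $\kappa_0:[0,3]\to\partial J$ be a regular analytic parametrisation of all of $\partial J$ except a short arc in $\Sigma'$, with $\kappa_0(0)\in\Sigma'$ and $\kappa_0([1,3])\subset\Sigma'$.

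The map $\kappa_0$ is univalent near $[0,3]$, and $z\mapsto z^N$ is injective on $\intr\Sigma$. By Runge's theorem with interpolation, there is a vector field $v(z)=zQ(z^N)$, with $Q$ a polynomial, such that
\[
v(z_0)=0,\qquad v'(z_0)=i,
\]
and $v$ approximates $\kappa_0'\circ\kappa_0^{-1}$ on a \nhd\ of $\kappa_0([0,3])$. The solution of $\kappa'=v(\kappa)$ with $\kappa(0)=\kappa_0(0)$ is then univalent near $[0,3]$ and close to $\kappa_0$.

Let $\Phi_u$ be the flow of $v$. For a small $\eta>0$, let $\gamma$ be the image under $\kappa$ of the segment from $0$ to $1+i\eta$. In the coordinate $\kappa^{-1}$, the flow is a horizontal translation and $\Pi=\bigcup_{0\le u\le2}\Phi_u(\gamma)$ is a thin parallelogram. Therefore:
\begin{enumerate}
\item[(Z1)] the arcs $\Phi_u(\gamma)$, $0\le u\le2$, are disjoint, lie in $\intr\Sigma$, and lie in $\Sigma'$ for $u\ge1$;
\item[(Z2)] the two endpoints of $\gamma$, and the arc $\Phi_2(\gamma)$, can be joined to $s_1$ through $\intr\Sigma'\setminus\Pi$ by three otherwise disjoint arcs, and the first two form with $\gamma$ a loop round $z_0$;
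\item[(Z3)] a path from $z_0$ that avoids $\gamma$ stays in a thin \nhd\ of the zigzag until it enters $\Sigma'$.
\end{enumerate}

Take $t>0$ with $Nt/2\pi$ of bounded type, and so small that $Nt<1$ and $\Phi_u$ is close to the identity on $\overline\D$ for $0\le u\le Nt$. Put $F=\zeta\Phi_t$. Since $v(\zeta z)=\zeta v(z)$, we have $F^j=\zeta^j\Phi_{jt}$. Let $\omega$ be a fixed smooth cut-off function, equal to $1$ near $\overline D_{s_2}$ and supported in $D_{s_3}$, and put
\[
\Theta(z)=z+\omega(z)\bigl(\lambda^{-1}F(z)-z\bigr).
\]
Define $h_0=f\circ\chi\circ\Theta\circ\chi^{-1}$ on $\chi(\D)$, and $h_0=f$ elsewhere. Then $h_0$ is a local diffeomorphism that is $C^1$-close to $f$, so (T1)--(T3) hold for $h_0$. It is holomorphic outside the annulus in (T1), and $h_0^q\circ\chi=\chi\circ F$ on $\overline D_{s_2}$. It maps the union of the $q$ Siegel discs diffeomorphically onto itself, and $h_0^{-k}$ will denote the inverse iterates of this restriction.

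Put $x_k=h_0^{-k}(\chi(z_0))$ and $H_k=h_0^{-k}(\chi(\Sigma))$. The point $x_0$ has period exactly $qN$, which we may take to exceed $\ell$, and multiplier $e^{iNt}$. It is the only point of its cycle in $H_0$. For $k\le\ell$, the map $h_0^{-k}\circ\chi$ is close on $\Sigma$ to $z\mapsto\chi_k(|z|)$, so $H_k\subset G\setminus\overline W$ for $1\le k\le\ell$. Also, for each marking,
\begin{equation}\label{low}
h_0^j(L)\text{ lies close to }\Delta(\sigma)\subset D_{r_0},\quad\text{for }0\le j\le qN.
\end{equation}

Let $m$ be a multiple of $qN$ with $1\le mt/q\le2$, and put $\gamma_j=h_0^j(\chi(\gamma))$ for $0\le j\le m$. By (Z1), these arcs lie in $\intr\Delta(s_1)$. If $qN$ divides $j$, then $\gamma_j=\chi(\Phi_{jt/q}(\gamma))$, and otherwise $\gamma_j\cap H_0=\emptyset$. In particular, $\gamma_m$ lies in $W$ and meets no earlier $\gamma_j$.

\medskip\noindent\textit{Step 3: pulling back the spoke $\beta_0$.}
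We construct smooth arcs $\beta_1,\dots,\beta_\ell$, disjoint from each other and from $\overline W\cup\beta_0$. The arc $\beta_k$ runs in $G$ from $b_k=h_0^{-k}(b)$ to $\partial G$, and then continues as a spoke. At the same time we define a map $h$, equal to $h_0$ near $\overline G$, that takes $\beta_k$ diffeomorphically onto $\beta_{k-1}$.

Given $\beta_0,\dots,\beta_{k-1}$, lift $\beta_{k-1}$ by $h_0$, starting at $b_k$. Since $h_0(\overline G)\subset D_{\rho'}$, the lift reaches $\partial G$, at a first point $a$ say. Let $y$ be a point of the lift, up to and including $a$. The first $k$ images of $y$ lie on $\beta_{k-1},\dots,\beta_0$, so they avoid $B(\rho)$, and the last of them is not in $G$. By (T2) and (T3), we have $y\in D_{\rho_*}\setminus\overline W$. In particular, $y\notin\beta_0$. Nor is $y$ on $\beta_j$ with $1\le j<k$, because $h(y)\notin\beta_{j-1}$.

By Sard's theorem, after pushing $\partial G$ slightly inwards near $a$, we may assume that the lift first meets $\partial G$ transversally. This affects nothing that has been arranged so far. We follow the lift a little further, and continue it as a spoke. We then prescribe $h$ along this spoke so that it is mapped onto the unused part of $\beta_{k-1}$, with all but a very short initial piece going into $\{|z|>\frac94\rho'\}$. Thus, with $S_k=H_k\cup\beta_k$,
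\begin{equation}\label{push}
h(S_k\setminus D_{\rho_*})\subset\{\tfrac94\rho'<|z|<\tfrac{11}4\rho'\},\quad\text{for }1\le k\le\ell.
\end{equation}

Let $\beta_k^*$ be the initial subarc of $\beta_k$ on which $|h^j|\le\frac94\rho'$ for $0\le j\le k$. We claim that
\begin{equation}\label{short}
\beta_k^*\text{ lies close to }\chi_k([s_1,s_2]),\quad\text{for }k_1\le k\le\ell.
\end{equation}
To see this, put $\alpha_k=h_0^{-k}(\chi([s_1,s_2]))$. The arc $\beta_k$ begins with $\alpha_k$ until we come to a first index $k'\ge1$ for which the lift reaches $\partial G$ while still on $\alpha_{k'}$. Since $\alpha_{k_1}\not\subset\overline G$, we have $k'\le k_1$. Now $\beta_{k'}^*$ lies in the union of $\alpha_{k'}$ and the short piece of its spoke. For $k>k'$, the arc $\beta_k^*$ lies in the union of $h_0^{-1}(\beta_{k-1}^*)$ and at most one short piece attached to it. The claim follows by induction.

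Next, move radially outwards from each point of $P$ to $\partial G$, and from each boundary point so obtained draw a further spoke $\tau$ avoiding $\overline W$. Prescribe $h$ along $\tau$ with an image so short that (T2) holds for all points of $\tau$.

Let $Y_0$ be the union of $\overline G$, the arcs $\beta_1,\dots,\beta_\ell$ and the spokes $\tau$. This is a full continuum that does not meet $B^+$ or $\beta_0\setminus\{b\}$, and $h$ is a local diffeomorphism near $Y_0$. A point of $Y_0$ near which $h$ is not holomorphic lies on a spoke or in the annulus of (T1), so its orbit leaves $Y_0$ within $2T+\ell$ steps. This bound does not depend on $\zeta$, while the dilatation of $h$ on $Y_0$ is close to $1$. By compactness, $h$ satisfies the hypotheses of Lemma \ref{surgery}, with $\mathcal K$ close to $1$, in some \nhd\ $\Omega_0$ of $Y_0$ disjoint from $B^+$.

\medskip\noindent\textit{Step 4: the enclosing arcs.}
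Since $H_0\cap\beta_0=\{b\}$, the set $S_0$ is a full continuum, and each map $h:S_k\to S_{k-1}$ is a homeomorphism. So a thin closed Jordan \nhd\ $O_0$ of $S_0$ lifts to \nhd s $O_k$ of $S_k$, with $h:O_k\to O_{k-1}$ a diffeomorphism. If $j\ne k$ and $j,k\le\ell$, then $x_j\notin S_k$, because $h^k(x_j)$ is a point of the cycle other than $x_0$. We may therefore take $O_0$ so thin that:
\begin{enumerate}
\item[(O1)] for $0\le j,k\le\ell$, we have $x_j\in O_k$ only if $j=k$;
\item[(O2)] for $k\ge1$, the set $O_k$ misses $\overline W\cup\beta_0$, and (\ref{push}) holds with $O_k$ in place of $S_k$;
\item[(O3)] for each assigned $k$, the points $z\in O_k$ with $|h^j(z)|\le\frac94\rho'$ for $0\le j\le k$ lie close to $\chi_k([0,s_2])\subset U$.
\end{enumerate}
For (O3) we have used (\ref{short}).

Extend $\gamma_0$ by two disjoint smooth \textit{tails}. These follow the images under $\chi$ of the first two arcs in (Z2) almost to $b$, and then run very close to $\beta_0$, one on each side, to its far end. We obtain an arc $\Gamma_0\subset\intr O_0$. When closed by a short path at the far end, it winds round $x_0$. Let $\Gamma_k$ be its lift to $O_k$.

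Apart from their initial points, the tails lie in the unbounded complementary component of the compact set
\[
(Y_0\setminus W)\cup O_1\cup\dots\cup O_\ell\cup\gamma_0\cup\dots\cup\gamma_{m-1}.
\]
So does $\gamma_m$, by (Z1) and (Z2): from $\gamma_m$ we can follow the flow to $\chi(\Phi_2(\gamma))$, then the third arc to $b$, and then $\beta_0$. These statements remain true if we add to this compact set thin closed \nhd s of $\gamma_1,\dots,\gamma_{m-1}$. Do so, and let $X$ be the smallest full compact set containing the result. Since $Y_0$ is full, we have $X\subset\Omega_0$ if $O_0$ is thin enough. Let $V$ be a thin closed Jordan \nhd\ of $\gamma_m$ that misses $X\cup\Gamma_0$. Then
\[
Y=X\cup\Gamma_0\cup V\cup B^+
\]
is a full compact set.

We leave $h$ unchanged near $X$. Near $V$ and $B^+$ we define it to be non-constant and affine, with values within distance $1/2$ of $5\rho'$. Along each tail we prescribe $h$ with an image so short that the orbits of its points follow $\gamma_1,\dots,\gamma_{m-1}$ inside $X$, and then enter $\intr V$.

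An orbit in a small \nhd\ of $Y$ is an orbit of the previous map in $\Omega_0$, unless and until it comes near a tail, $V$ or $B^+$. It then makes at most one further non-holomorphic step, with dilatation close to $1$, before leaving through $B(\rho')$. So Lemma \ref{surgery} applies in a \nhd\ of $Y$, still with $\mathcal K$ close to $1$.

\medskip\noindent\textit{Step 5: the new configuration.}
Let $\phi$ be given by Lemma \ref{surgery}, so that $\phi$ is close to the identity on $D_{6\rho'}$. Near the cycle of $x_0$, all orbits stay in $Y$, so $\phi$ is conformal there. By Lemma \ref{runge}, we can approximate $\phi\circ h\circ\phi^{-1}$ near $\phi(Y)$ by an entire function $g$ without critical points, for which the image of this cycle is a Siegel cycle of period $qN$. Then $g$ is close to $f$ on a fixed \nhd\ of $E$, so $g$ is not affine and $g\in\cL$. Part (a) is now clear.

Put $p_k=\phi(x_k)$. From now on, $O_k$ and $\tau$ denote the images of these sets under $\phi$, and $\Gamma_k$ denotes $g^{\ell-k}(\phi(\Gamma_\ell))$. This is an arc, and it is as near as we wish to the image under $\phi$ of the former $\Gamma_k$.

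Outside $D_{8\rho}$, the arcs $\Gamma_k$ and $\tau$ lie in finitely many disjoint \textit{ends}. Each end is close, as a parametrised curve, to a radial segment finishing at modulus $\frac52\rho'$. Let $P'$ be the set of their final points, and let $C$ be the union of $\overline D_{\rho'}$ and all the arcs $\Gamma_k$ and $\tau$. An end that has reached modulus $\frac32\rho'$ does not return to $\overline D_{\rho'}$, so $\widetilde C\setminus C\subset D_{3\rho'/2}$.

Thicken the part of each end beyond its first point of modulus $\frac74\rho'$ to a thin closed Jordan domain, attached to the rest of $\widetilde C$ only at that point. This produces another full continuum. For $\tau$ and $\Gamma_0$, the parts concerned are mapped into $D_{\rho'}$, and their orbits stay there until they reach $B(\rho')$. For $\Gamma_k$ with $k\ge1$, they are mapped into $\Gamma_{k-1}\setminus\overline D_{2\rho'}$, by (O2). So, treating $k=0,1,\dots,\ell$ in turn, we can arrange that each thickened part for $\Gamma_k$ is mapped into the interior of one for $\Gamma_{k-1}$. Let $E'$ be a sufficiently thin smooth closed Jordan \nhd\ of the resulting continuum. Then $(g,\rho',E')$ is a configuration in which all the arcs $\Gamma_k$ and $\tau$ are trapped.

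For part (b), we join $e\in P$ to $\phi(e)$ by a short segment, and then follow the images under $\phi$ of the radial segment and spoke from Step 3. The orbits of these points reach $B(\rho')$ through $\phi(B^+)$, by (T2). Part (c) follows from (O1) and the construction of $\Gamma_0$. Part (d) follows from (O2), since $\rho_*<2\rho$ and $h:O_k\to O_{k-1}$ was a diffeomorphism. Part (e)(ii) follows from (O3).

For (e)(iii), recall that $\phi\circ h_0^{-k}\circ\chi$ is close on $\Sigma$ to $z\mapsto\chi_k(|z|)$. By (Z3), a path from $p_k$ to $\partial D_2$ that avoids $\Gamma_k$ passes close to the points
\[
\chi_k(\delta),\ \chi_k(2\delta),\ \chi_k(\delta),\ \chi_k(3\delta),\ \dots,\ \chi_k(\delta),\ \chi_k(j\delta)
\]
in this order, whenever $\chi_k([0,j\delta])\subset D_2$. So (e)(iii) follows from (\ref{visits}).

\medskip\noindent\textit{Step 6: the new markings.}
Let $k$ be assigned to $(\psi,\sigma)$. The point $p_k$ is close to $\chi_k(\delta)$, so $|p_k|<1$, $|p_k-\psi(0)|<\eps$ and $p_k\in\intr\phi(L)$. Let $\psi_1$ be a chart of $g$ with centre $p_k$. By Lemma \ref{unbounded}, there is a largest $\sigma_1<1$ such that $L_1=\psi_1(\overline D_{\sigma_1})$ lies in $\phi(L)$, and $\partial L_1$ contains a point $w\in\phi(\partial L)$. Since $g^{qN}(L_1)=L_1$, it follows from (\ref{low}) that $L_1$ satisfies (M2).

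Hence the connected set $L_1$ does not meet the loop in (c), and so $L_1\subset O_k$. By (e)(ii), we have $w\in U$. Thus, by (\ref{far}), $|w|-2$ has a positive lower bound as $\zeta\to\lambda$.

Next, put $d=\dist(w,\partial\psi_1(\D))$. For fixed $j\ge1$ and $N>j$, the point $g^{jq}(w)$ lies in a different Siegel disc of the new cycle. Therefore
\[
\limsup_{\zeta\to\lambda}d\le\max_{z\in L}|f^{jq}(z)-z|.
\]
The right-hand side is arbitrarily small for suitable $j$, so $d\to0$. By Lemma \ref{radial}, after composing $\psi_1$ with a rotation, the curve $\psi_1([\sigma_1,1))$ lies within distance $c_0d$ of $w$. For $\zeta$ near $\lambda$, this gives (M1). It also gives (M3) with $n+1$ in place of $n$, because $w$ is close to $L$, the orbit of $L$ under $f$ is a compact subset of $D_{r_0}$, and $g$ is close to $f$ on $D_{r_0}$. This proves (e)(i).
\end{proof}

\section{Wandering components with bounded orbits}\label{wander}

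In this section, we prove Theorem \ref{example}. The following lemma will distinguish our continua from those that occur for polynomials.

\begin{lemma}\label{flat}
Let $K$ be a continuum that is $n$-flat for every $n$. Suppose that a quasiconformal map of the plane takes $K$ onto a component $C$ of $K(g)$, where $g$ is a polynomial of degree at least $2$. Then $K$ is locally connected.
\end{lemma}

\begin{proof}
We may assume that $C$ is not a singleton. By Lemma \ref{polyfacts}(a), after replacing $g$ by an iterate, the component $C'=g(C)$ satisfies $g(C')=C'$. Restricting $g$ to a small \nhd\ of $C'$ bounded by an equipotential, we see that $C'$ is the filled Julia set of a polynomial-like map. So $C'$ contains a repelling periodic point $y$ that is not a critical value of $g$.

Let $\mu$ be the multiplier of $y$. In a linearising coordinate at $y$, the set $C'$ coincides near $0$ with a closed set $Z$ such that $\mu Z=Z$. Since $C$ is one of the finitely many components of $g^{-1}(C')$, there are a point $z_0\in K$ and a quasiconformal map $\Psi$ near $z_0$, with $\Psi(z_0)=0$, that takes $K$ locally onto $Z$.

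Let $\delta_n$ be the scale at which $K$ is $n$-flat. Choose integers $j_n$ such that
\[
\Psi_n(z)=\mu^{j_n}\Psi(z_0+\delta_nz)
\]
satisfies $1\le|\Psi_n(1)|\le|\mu|$. A subsequence converges to a quasiconformal map $\Psi_\infty$ of the plane. Since $\Psi_n^{-1}(Z)\cap\D$ lies within distance $2^{-n}$ of a line through $0$, the set $\Psi_\infty^{-1}(Z)\cap\D$ lies in a line.

Thus a \nhd\ of $y$ in the continuum $C'$ lies in an arc, and so some relatively open subset of $C'$ is an open arc. By the Straightening Theorem \cite{DH} and the blowing up property of Julia sets, $C'$ has empty interior and is the image of a closed subarc under an iterate of $g$. Hence $C'$ is locally connected. So are $g^{-1}(C')$, its component $C$, and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $f_0(z)=e^{2\pi i\alpha}(e^z-1)$, with $\alpha$ of bounded type. By Lemma \ref{unbounded}, the fixed point $0$ has a chart $\psi$ with $|\psi(\sigma)|>2$ for some $\sigma\in(0,1)$. Choose $r_0$ with $\psi(\overline D_\sigma)\subset D_{r_0}$, so that $(\psi,\sigma)$ is a marking of order $0$. Put $\rho_0=r_0+10$, $E_0=\overline D_{\rho_0}$ and $P_0=\emptyset$.

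At stage $n\ge0$, we apply Proposition \ref{step} to the configuration $(f_n,\rho_n,E_n)$, the set $P_n$ and $2^n$ markings of order $n$. We take $\eps=\eps_n$, and $k_*$ at least as large as every index used before. We obtain $(f_{n+1},\rho_{n+1},E_{n+1})$, the set $P_{n+1}$, two successors for each marking, and objects $p_k^n$, $O_k^n$ and $\Gamma_k^n$. Each infinite branch of the binary tree of markings determines assigned indices $k_0<k_1<\cdots$. Below, (a)--(e) refer to the parts of Proposition \ref{step}.

The paths in (b) and (c) remain trapped, the inclusions in (a), (d) and (e)(ii) remain true, and the inverse branches in (d) persist, when $g$ is replaced by any entire function sufficiently near to it on $E'$. We can therefore let $\eps_n$ decrease so quickly that:
\begin{itemize}
\item $f_n$ converges locally uniformly to an entire function $f$, with $M(\rho_n,f)<\rho_{n+1}$, for which these statements hold at every stage;
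\item along every branch, $p^n_{k_n}$ converges to a point $p$, and for $0\le j\le k_n$ the point $f^j(p)$ is so near to $p^n_{k_n-j}$ that it can take the place of that point in (c), (d) and, when $j=0$, (e)(iii).
\end{itemize}
Each stage imposes only finitely many conditions on the later numbers $\eps_n$.

We have $f(B(\rho_n))\subset B(\rho_{n+1})$ and $\rho_{n+1}>\rho_n^2$, so $f$ is not affine. By Hurwitz's theorem, $f\in\cL$. Since $M(\rho_n,f)<\rho_{n+1}$, we have, for each $n$,
\begin{equation}\label{fast}
|f^j(z)|\ge\rho_{n+j}\text{ for all }j\ge0\quad\Longrightarrow\quad z\in A(f).
\end{equation}
So the discs $B(\rho_n)$, and hence the trapped paths of every stage, lie in $A(f)$.

Fix a branch. A subsequence of the sets $L$ of its markings converges in the Hausdorff metric to a continuum $L_\infty$. By (M1) and (M2), this continuum contains $p$, meets $\partial D_2$, and has its orbit under $f$ in $\overline D_{r_0}$. Let $K_j$ be the component of $A(f)^c$ that contains $f^j(p)$, and put $K=K_0$. Then $L_\infty\subset K$.

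We claim first that
\begin{equation}\label{inside}
K_j\cap D_{\rho_{n+1}}\subset O^n_{k_n-j},\quad\text{for }0\le j\le k_n.
\end{equation}
Let $y\in D_{\rho_{n+1}}\setminus O^n_{k_n-j}$. The loop in (c) winds round $f^j(p)$ but not round $y$, so it is not contractible in $\widehat\C\setminus\{f^j(p),y\}$. Using (b) at all later stages, we can continue both ends of $\Gamma^n_{k_n-j}$ to infinity by paths in $A(f)\setminus D_{\rho_{n+1}}$. Since $\widehat\C\setminus D_{\rho_{n+1}}$ is simply connected, the resulting loop in $A(f)\cup\{\infty\}$ is homotopic to the first one in this twice punctured sphere. So it separates $y$ from $f^j(p)$, which proves (\ref{inside}).

We claim next that
\begin{equation}\label{small}
K_j\subset D_{2\rho_n},\quad\text{for }0\le j<k_n.
\end{equation}
If not, then the connected set $K_j$ contains a point $z\in\A(\rho_n)$. By (\ref{inside}) and (d), we have $f(z)\in K_{j+1}\cap\A(\rho_{n+1})$. Since $j+1<k_{n+1}$, this argument can be repeated indefinitely. Then $z\in A(f)$ by (\ref{fast}), which is a contradiction.

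Now let $z\in K$. By (\ref{inside}) and (\ref{small}), for every $n$ we have $z\in O^n_{k_n}$, $|f^j(z)|<2\rho_n$ for $j<k_n$, and $|f^{k_n}(z)|<2\rho_{n+1}$. So $K$ lies in the set $U$ of (e)(ii) at every stage. Hence $K$ is $n$-flat for every $n$, and its orbit lies in $D_{r_0}$. In particular, $K$ is a continuum.

For large $n$, the inverse branch in (d) is defined on $K_{j+1}$, by (\ref{inside}) and (\ref{small}). It maps $K_{j+1}$ onto a connected subset of $A(f)^c$ that contains $f^j(p)$. Thus $f(K_j)=K_{j+1}$, and so $f^j(K)=K_j$. These components are distinct, by (\ref{inside}) and the first statement in (c). For the same reason, different branches give different components $K$, since they have different indices at some stage. There are uncountably many branches.

Finally, suppose that $K$ were locally connected. Then it would contain a path from $p$ to $\partial D_2$. This path avoids every $\Gamma^n_{k_n}$, so by (e)(iii) it crosses $\{1<|z|<3/2\}$ at least $n$ times for every $n$. This contradicts uniform continuity. So $K$ is not locally connected, and Lemma \ref{flat} completes the proof.
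\end{proof}

\end{document}
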